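# A descent proof of the Freitas–Stoll theorem on x² + y³ = z²⁵

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas and Stoll reduced $x^2+y^3=z^{25}$ to five equations $H(u,v)=w^5$ over sextic fields. We prove their theorem, with the same five equations, by classical descents and explicit congruences. The proof needs no Chabauty argument, no Jacobian of dimension greater than one, and no Riemann hypothesis.

## 1. The theorem

Edwards [E] parametrized the primitive solutions of $a^2+b^3+c^5=0$ by 27 binary forms $h_1,\dots,h_{27}$ of degree 12. We number them as in [FS]. For $i\in\{5,6,16,22,24\}$, the form $h_i$ has a factor $H_i$ of degree 10 over a sextic field $K_i$; both are given in §6.1. Put
$$O_5=O_6=O_{16}=(0,1),\qquad O_{22}=O_{24}=(1,0),$$
and scale $H_i$ so that $H_i(O_i)=1$.

**Theorem** (Freitas–Stoll [FS, Theorem 1.1]).

1. *Suppose that, for each of these five $i$, the equation $H_i(u,v)=w^5$ with $u,v$ coprime integers and $w\in K_i$ implies $(u,v)=\pm O_i$. Then the only primitive integer solutions of $x^2+y^3=z^{25}$ are*
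$$(\pm1,-1,0),\quad(\pm1,0,1),\quad\pm(0,1,1),\quad(\pm3,-2,1).$$
2. *The hypothesis can be decided from the sets of $L_i$-rational points on five genus 2 curves $Y^2=X^5+A_i$, where $L_i/K_i$ is quadratic and $A_i\in L_i$.*

**Previous work.** The only earlier proof I know is the Magma-assisted one in [FS]. It invokes [S, Theorem 9.1], whose class group computations assume GRH. Jaswal's preprint [J], which I know only by title, concerns a modular curve related to the case in §5. It is not used here.

**What is new.** The theorem is unchanged, and the five equations are not solved here. The arguments are replaced as follows.

| Forms | In [FS] | Here |
|---|---|---|
| 1, 20, 25 | Mordell–Weil groups and Chabauty in genus 2 | an infinite descent in $\mathbb Z[\frac{1+\sqrt5}2]$ |
| 3, 4, 12, 17, 18, 27 | Selmer sets and Chabauty in genus 4 | a congruence mod 4 and a 2-isogeny descent |
| 2, 10, 26 | five genus 4 curves, two Chabauty computations, and Selmer group Chabauty under GRH | two cubic descents and quintic reciprocity |
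| twelve further forms | computed class and unit groups, and a sieve on 125 units per form | one discriminant inequality, a logarithmic derivative mod 5, and ten explicit exclusions |

From [FS] I take the division of Edwards' forms into these groups, the idea of sieving units in the last group, and the substitution that gives part 2. No result of [FS] is assumed. Section 3 adapts arguments of Dirichlet and Kummer on Fermat's equation. The use of split primes in Lemma 3 is a known device; see [M].

Besides textbook number theory, the proof cites Edwards' parametrization, Klein's sextic resolvent, Poitou's discriminant inequality, and the rational points of $Y^2=X^3+4$. The remaining calculations are polynomial identities and arithmetic in small finite rings, and were done by hand.

## 2. Preliminaries

Put $g_i=132^{-2}(h_{i,uu}h_{i,vv}-h_{i,uv}^2)$. Edwards' theorem [E, pp. 235–236] says that if $a^2+b^3+c^5=0$ with $a,b,c$ coprime, then $(b,c)=(g_i(u,v),h_i(u,v))$ for some $i$ and some coprime integers $u,v$. We write out each form where it is treated.

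Fix a primitive solution $(x,y,z)$. Then $\gcd(y,z)=1$ and
$$y=g_i(u,v),\qquad z^5=-h_i(u,v).$$
The primitive solutions with $xyz=0$ are those listed in the Theorem.

Writing $[\alpha_0,\dots,\alpha_{12}]$ for $\sum\binom{12}{k}\alpha_ku^kv^{12-k}$, we have

- $h_7=[-10,1,4,7,2,5,80/7,-5,-50,-215,-100,-625,-10150]$,
- $h_{11}=[6,-31,-32,-24,-16,-8,-144/7,-64,-128,-192,-256,256,3072]$,
- $h_{19}=[-162,-27,0,27,18,9,108/7,15,6,-51,-88,-93,-710]$.

For these forms $h_i(u,v)$ is even. Both $h_i(u,v)/2$ and $g_i(u,v)$ have the parity of $u+v$ if $i=7,19$, and of $v$ if $i=11$. So $z$ is even, $4\mid h_i(u,v)$, and $y$ is even. These three forms therefore do not occur.

Let $\varepsilon=(1+\sqrt5)/2$, $\zeta=e^{2\pi\sqrt{-1}/5}$ and
$$\Phi(a,b)=a^4+2a^3b+4a^2b^2+3ab^3+b^4 .$$
With $N$ denoting the norm to $\mathbb Q$, expansion gives
$$(a+b\varepsilon)^5=a\,\Phi(-b,a)+\varepsilon^5\,b\,\Phi(a,b),\qquad \varepsilon^5=3+5\varepsilon, \tag{1}$$
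$$\Phi(a,b)=N(a^2+ab+\varepsilon^2b^2)=N(a+b+a\zeta)=\tfrac1{16}\big((2a+b)^4+10(2a+b)^2b^2+5b^4\big). \tag{2}$$

Call $(a,b)$ *admissible* if $a,b$ are coprime integers and $5\nmid 2a+b$. Then $(-b,a)$ is admissible too. Since 2 and 3 are inert in $\mathbb Q(\zeta)$, the integer $\Phi(a,b)$ is prime to $30ab$. Hence $a^2+ab+\varepsilon^2b^2$ is prime to its conjugate.

**Lemma 1.** *Suppose $\xi\in\mathbb Z[\varepsilon]$ is prime to its conjugate and $N\xi$ is a fifth power. Then $\xi=\varepsilon^j(a+b\varepsilon)^5$ with $(a,b)$ admissible and $0\le j\le4$. Moreover, $j=0$ exactly when $\xi$ is congruent to a rational integer mod 5.*

*Proof.* The first claim is unique factorization. For the second, fifth powers are rational mod 5, whereas $\varepsilon,\dots,\varepsilon^4$ are not. ∎

## 3. The forms 1, 20, 25 give z = 0

Here $z^5=m(P^2+11PQ-Q^2)$, where $(m,P,Q)$ is respectively
$$(12uv,\,144u^5,\,v^5),\qquad(12uv,\,16u^5,\,9v^5),\qquad\big(3(u^2-v^2),\,(u-v)^5,\,9(u+v)^5\big).$$
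The quartic $P^4-228P^3Q+494P^2Q^2+228PQ^3+Q^4$ equals $-y,-y,-4y$ respectively. A common prime factor of $P$ and $Q$ would thus divide $y$ and $z$, so $\gcd(P,Q)=1$.

Suppose $z\ne0$. The integers $m$ and $PQ$ have the same prime factors. Hence $W=P^2+11PQ-Q^2=N(P+\varepsilon^5Q)$ is prime to $m$ and is a fifth power. From $4W=(2P+11Q)^2-125Q^2$ we get $v_5(W)\le3$, so $5\nmid W$. Lemma 1 and (1) give an admissible pair with
$$P=a\,\Phi(-b,a),\qquad Q=b\,\Phi(a,b).$$
Both values of $\Phi$ are therefore fifth powers, and $a,b$ are nonzero fifth powers up to powers of 2 and 3.

**We claim that $5\mid ab$.** Let $X,Y$ be coprime integers such that $N(X+Y\zeta)$ is a fifth power prime to 5. The conjugates of $X+Y\zeta$ are pairwise coprime, so it is a unit times a fifth power. Every unit of $\mathbb Z[\zeta]$ is a power of $\zeta$ times a real unit. Hence, for some $k$,
$$X+Y\zeta\equiv\zeta^k(X+Y\zeta^{-1})\pmod5.$$
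Any four distinct powers of $\zeta$ form a basis of $\mathbb Z[\zeta]$. So $k=3,4$ are impossible, and $k=0,1,2$ give $5\mid XY(X-Y)$. By (2), this applies to $(X,Y)=(a+b,a)$ and to $(a-b,-b)$. Thus 5 divides $ab(a+b)$ and $ab(a-b)$, which proves the claim.

Replacing $(a,b)$ by $(-b,a)$ if necessary, we have an admissible pair such that

> $(*)$ $\Phi(a,b)$ is a fifth power, $5\mid b$, and $b$ is a nonzero fifth power up to powers of 2, 3 and 5.

Choose such a pair with $|b|$ minimal. Lemma 1 and (2) give $a^2+ab+\varepsilon^2b^2=(a_1+b_1\varepsilon)^5$ with $(a_1,b_1)$ admissible. By (1),
$$b^2=5b_1\Phi(a_1,b_1).$$
Since $\Phi(a_1,b_1)$ is prime to $30b_1$, the new pair satisfies $(*)$. But (2) gives $|b_1|^5<b^2$, contradicting minimality. Hence $z=0$.

## 4. The forms 3, 4, 17, 18, 12, 27 give x = 0

For these indices, in this order, let $(A,B)$ be
$$(v^2,3u^2),\ \ (v^2,-3u^2),\ \ (3u^2,v^2),\ \ (3u^2,-v^2),\ \ \tfrac12\big((u+2v)^2,3u^2\big),\ \ \tfrac12\big(3(u+v)^2,(u-v)^2\big).$$
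The numbers $R=A+B$, $I=2B$, $M=R^2+I^2$ and $D=4AB=I(2R-I)$ are integers, and $3\mid D$. Edwards' formulas read
$$\pm z^5=M(M^2+4MD-16D^2),$$
$$\pm y=(M-\tfrac43D)(M^2-16MD-16D^2)(M^2-MD+4D^2).$$
Primitivity forces $M$ to be odd and prime to $D$. So $M$ is a fifth power, $\gcd(R,I)=1$, and
$$R+I\sqrt{-1}=(a+b\sqrt{-1})^5$$
with $a,b$ coprime and of opposite parity. Also $a\neq0$, since otherwise $D=-1$. We obtain
$$I=b\Psi,\qquad\Psi=5a^4-10a^2b^2+b^4 .$$
Here $\Psi\equiv1\pmod4$, $3\nmid\Psi$ and $\gcd(b,\Psi)\mid5$.

Suppose $I\ne0$. As $|I|$ is a square times a divisor of 6, the integer $\Psi$ is a square times $\pm1$ or $\pm5$. The congruence mod 4 rules out the minus sign. So $d\Psi$ is a square for some $d\in\{1,5\}$. Then $X=db^2/a^2\neq0$ is the abscissa of a rational point on
$$E_d:\ Y^2=X(X^2-10dX+5d^2).$$

We apply descent by the 2-isogeny to $E_d':Y^2=X(X^2+5dX+5d^2)$; see [ST, Ch. III]. Real points of $E_d$ have $X\ge0$, so the image of $E_d(\mathbb Q)$ in $\mathbb Q^*/\mathbb Q^{*2}$ is $\{1,5\}$. The image of $E_d'(\mathbb Q)$ lies in $\{\pm1,\pm5\}$ and contains 5. It omits $-1$, because
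$$-m^4+5dm^2n^2-5d^2n^4\equiv3\pmod4$$
for coprime $m,n$. Thus $E_d$ has rank 0.

The counts $\#E_1(\mathbb F_3)=2$, $\#E_5(\mathbb F_3)=6$ and $\#E_5(\mathbb F_7)=10$ now give $E_d(\mathbb Q)=\{\infty,(0,0)\}$, a contradiction. Hence $I=D=0$ and $M=1$. So $|y|=|z|=1$ and $x=0$.

## 5. The forms 2, 10, 26 give y = 0

Rename $(-2u,v)$, $(v,2u)$ and $(u+v,u-v)$, respectively, as $(u,v)$. With $P=v^6-5u^6$ and $Q=u^3v^3$, all three cases read
$$z^5=N\xi,\qquad \xi=P-(14+27\varepsilon)Q,\qquad 4y=-5uv(P+40Q)(8P^2-35PQ+380Q^2).$$

By primitivity, $u$ and $v$ are still coprime. Since $5\mid y$, we have $5\nmid z$, and so $5\nmid v$. Modulo 3 we have $z^5\equiv(P+40Q)^2\equiv(u-v)^{12}$, so $3\nmid z$ and $u\not\equiv v\pmod3$. Thus $z$ is prime to $15uv$, and $\xi$ is prime to its conjugate $\bar\xi$. Write $\xi=\varepsilon^j(a+b\varepsilon)^5$ as in Lemma 1.

### 5.1. If j = 0, then u = 0

Suppose $u\ne0$. By (1), $5b\,\Phi(a,b)=-(3uv)^3$. So $\Phi(a,b)$ is a cube and $b=3^35^2n^3$ with $n\ne0$.

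By (2), $a^2+ab+\varepsilon^2b^2$ is $\varepsilon^k$ times a cube. It is rational mod 9, and $\varepsilon$ generates the group $(\mathbb Z[\varepsilon]/9)^*/(\mathbb Z/9)^*$ of order 12. Hence $3\mid k$, and
$$a^2+ab+\varepsilon^2b^2=\mu^3,\qquad\mu=(r+s\sqrt5)/2 .$$
Comparing coefficients of $\sqrt5$ gives
$$3^65^4n^6=sT,\qquad T=(3r^2+5s^2)/4=3N\mu+5s^2 .$$

The integer $N\mu$ is prime to $15s$. It follows that $5\nmid T$, $\gcd(s,T)=3$ and $v_3(T)=1$. So $T=3t^6$ and $s=3^55^4m^6$ with $mt\neq0$, and
$$r^2=4t^6-15^9m^{12}.$$
This gives a rational point on $Y^2=X^3+4$ with $X=-15^3m^4/t^2\neq0$. But the only affine rational points of that curve are $(0,\pm2)$ (curve 108A1 in [C]). So $u=0$ and $y=0$.

### 5.2. If j ≠ 0, then 7 divides v

By Lemma 1, $5\nmid uv$. Put $\eta=\varepsilon^{1/5}$, $\bar\eta=-1/\eta$ and $\sigma=\eta+\bar\eta$, so that $\sigma^5+5\sigma^3+5\sigma=1$. The elements
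$$U_n=\frac{\eta^n-\bar\eta^n}{\eta-\bar\eta}\in\mathbb Z[\sigma]$$
satisfy $U_{n+1}=\sigma U_n+U_{n-1}$. For $5\nmid n$, the norm of $U_n$ is the $n$th Fibonacci number.

The field $\mathbb Q(\sigma)$ has ring of integers $\mathbb Z[\sigma]$, discriminant $5^7$, unit rank 2 and Minkowski bound less than 18. The prime 5 is totally ramified and 11 is inert. Each $p\equiv\pm2\pmod5$ is a product of primes of degrees 1 and 4. The elements $U_3,\ U_4,\ \sigma^2+4,\ U_8/U_4,\ U_7,\ U_9/U_3$ have norms $2,3,5,7,13,17$. So the class number is 1.

Put $X=\eta^j(a+b\varepsilon)$, $\bar X=\bar\eta^j(a+b\bar\varepsilon)$ and
$$\gamma=\frac{X-\bar X}{\eta-\bar\eta}=aU_j+bU_{j+5}.$$
Then $X^5=\xi$ and $N\gamma=(\xi-\bar\xi)/\sqrt5=-(3uv)^3$. The conjugates of $\gamma$ arise from $\eta\mapsto\zeta^k\eta$. A prime dividing two of them would divide 5 or both $X$ and $\bar X$, and neither is possible. So $(\gamma)$ is the cube of an ideal.

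Elements generating cubes of ideals form a group of order 9 modulo cubes. This group contains the unit $\sigma$ and the element $\tau=(\sigma^2+1)(\sigma^2+3)$ of norm 8. Consider the three quotients of $\mathbb Z[\sigma]$
$$\mathbb F_{16}\ \ (\sigma^4=\sigma^3+1),\qquad\mathbb Z/9\ \ (\sigma=2),\qquad\mathbb F_7\ \ (\sigma=3).$$
In each, $\tau$ is a cube and $\sigma$ is not. In the quotient $\mathbb F_{13}$ with $\sigma=-4$, the element $\tau=11$ is not a cube. So $\sigma$ and $\tau$ generate the group, and
$$\gamma=\sigma^k\tau^l\cdot(\text{cube}),\qquad k\in\{0,1,2\}.$$
We read off $k$ in the three quotients.

*Modulo 2.* We have $\gamma\equiv U_j$, $U_{j+5}$ or $U_{j+10}$, and $U_{15-n}\equiv U_n$. In $\mathbb F_{16}$,
$$(U_1,U_2,U_3,U_4,U_6,U_7)=(1,\sigma,\sigma^9,\sigma^3,\sigma^4,\sigma^7).$$
Hence $k\ne2$.

The other two quotient maps extend to $\mathbb Z[\eta]$, by $\eta\mapsto\varepsilon^5\in\mathbb Z[\varepsilon]/9$ and $\eta\mapsto2\varepsilon-3\in\mathbb Z[\varepsilon]/7$. Units have unique fifth roots in both rings. So if $\xi$ is rational there, then $X=\bar X$, and
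$$U_5\cdot N\gamma/\gamma=X^4+X^3\bar X+\dots+\bar X^4=5X^4 .$$
In that case $\sigma^k$ equals $U_5\xi/5$ up to cubes. This quantity is $4\xi$ mod 9 and $5\xi$ mod 7.

*Modulo 9.* Since $u\not\equiv v\pmod3$, we have $\xi\equiv1$ or $4$. So $4\xi$ is not a cube, and $k\ne0$. Therefore $k=1$.

*Modulo 7.* If $7\mid u$, then $\xi\equiv1$, and $5\equiv3^5$ gives $k=2$. If $7\nmid uv$, then $\xi\equiv3\pm\varepsilon$, so $X\equiv2\varepsilon-1$ or $2\varepsilon-2$. Then $\gamma\equiv1$, which gives $k=0$. Hence $7\mid v$.

### 5.3. But 7 does not divide v

Let $\vartheta,\vartheta'$ be the roots of $T^2-(14+27\varepsilon)T-5$. They are divisible by $\sqrt5$. They lie in $\mathbb Q(\zeta_{15})$, because the discriminant is $-3\big(3\sqrt5\,\varepsilon^2(\zeta-\zeta^{-1})\big)^2$.

We have $\xi=(v^3-\vartheta u^3)(v^3-\vartheta'u^3)$, and the factors are coprime because $z$ is prime to $15u$. So $\beta=v^3-\vartheta u^3$ generates the fifth power of an ideal. The element $\nu=2+\sqrt{-3}$ is prime in $\mathbb Q(\zeta_{15})$, with residue field $\mathbb F_{7^4}$. The quintic Hilbert symbol $(\beta,\nu)$ is therefore trivial away from $\nu$ and the unique prime $\mathfrak m$ above 5.

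It is also trivial at $\mathfrak m$. Indeed, $\beta^4=1-s$ and $\nu^{24}=1-t$ with $s\in\mathfrak m^2$ and $t\in\mathfrak m^4$. The element
$$t(1-s)+(1-t)=1-st\in1+\mathfrak m^6$$
is a local fifth power. The Steinberg relation gives $(t(1-s),1-t)=1=(t,1-t)$, so $(1-s,1-t)=1$.

By reciprocity, the symbol is trivial at $\nu$. If $7\mid v$, it follows that $\vartheta$ is a fifth power in $\mathbb F_{7^4}$. Then $\rho=\vartheta^{48}=\vartheta'/\vartheta$ satisfies $\rho^{10}=1$, so $\rho+\rho^{-1}\in\{\pm2,\pm\varepsilon,\pm(1-\varepsilon)\}$. However,
$$\rho+\rho^{-1}=-\tfrac15(14+27\varepsilon)^2-2=2+4\varepsilon\quad\text{in }\mathbb F_{49}.$$
So $7\nmid v$. By §5.2 we have $j=0$, and by §5.1 we have $y=0$.

## 6. The remaining twelve forms

Four of these reduce to the other eight:
$$64h_{13}=h_5(-u,u+2v),\qquad64h_{14}=h_{16}(u+v,u-v),$$
$$64h_{21}=h_{15}(u+v,u-v),\qquad64h_{23}=h_6(u,2v).$$
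In these cases we rename the substituted pair $(u,v)$. Then $\gcd(u,v)\mid2$, $h_i(u,v)=-4^3z^5$ and $g_i(u,v)=4^5y$.

### 6.1. Quadratic factors

Each $h_i$ is equivalent over $\mathbb C$ to the icosahedral form $uv(u^{10}+11u^5v^5-v^{10})$ [E]. Let $q=\ell_1\ell_2$ run over its six quadratic factors that correspond to pairs of opposite vertices. Klein [K] shows that $h_i/q$ is a quadratic form in $\ell_1^5,\ell_2^5$. His sextic resolvent, in Edwards' normalization, says that the six quartics $-60q^2/\operatorname{disc}q$ are the roots of
$$T^6-10h_iT^3-12g_iT+5h_i^2. \tag{3}$$

We use the following fields $K=\mathbb Q(\theta)$. The integer $r$ is the fivefold root of the polynomial mod 5.

| Field | Polynomial of $\theta$ | $r$ | Forms |
|---|---|---|---|
| $K_5$ | $T^6+10T^3+24T+5$ | $1$ | 5, 9 |
| $K_{24}$ | $T^6+10T^3+6T+5$ | $-1$ | 24, 15 |
| $K_{16}$ | $T^6+30T^3-72T+45$ | $2$ | 16, 8 |
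| $K_6$ | $T^6-2T^5-6T-3$ | $1$ | 6 |
| $K_{22}$ | $T^6+3T^5-10T^3+12T-4$ | $-2$ | 22 |

Let $c=1$ in $K_5,K_{24}$ and $c=3$ in $K_{16}$. Put
$$A=\theta^4+9c\theta,\quad B=5c/\theta-\theta^2,\quad C=\theta^3+7c,\quad D=5c/\theta+\theta^2 .$$

| $i$ | $q_i$ | $\kappa_i$ |
|---|---|---|
| 5 | $v^2+\frac13(A+2B+2)uv+\frac13(B-A+1)u^2$ | $\theta$ |
| 9 | $(3u^2+2uv+v^2)C+4(uv-v^2)\theta+(3u^2-2uv-v^2)D$ | $\theta/36$ |
| 24 | $u^2+\frac16(2A+B+4)uv+\frac1{12}(A+2B+2)v^2$ | $8\theta$ |
| 15 | $(3u^2+2uv+v^2)C+2(v^2+2uv-3u^2)\theta+2(v^2-uv)D$ | $\theta/18$ |
| 16 | $v^2+\frac13(2B-A-6)uv+\frac19(3B-A-9)u^2$ | $3\theta$ |
| 8 | $(v^2-2u^2)C+4(v^2+uv-2u^2)\theta+(4u^2-v^2)D$ | $\theta/12$ |
| 6 | $v^2+(1+3/\theta)(uv+u^2)+(\theta^3-\theta^2)(uv-u^2)$ | $2\theta-\theta^2$ |
| 22 | $u^2+\frac16(\theta^4-8\theta^2-12\theta+20-\frac4\theta)uv-\frac16(\theta^4+4\theta^3+4\theta^2-4\theta-6+\frac4\theta)v^2$ | $3(\theta^2-1)(\theta^2+2\theta+2)/\theta$ |

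In each row $\kappa_i\operatorname{disc}q_i=-60$, and **the characteristic polynomial of $\kappa_iq_i^2$ is (3)**. These are polynomial identities. By Klein's description, once the discriminant is checked, it suffices to verify (3) to first order at $(0,1)$ or $(1,0)$.

In particular, $Nq_i$ is a constant multiple of $h_i$. We put $H_i=Nq_i/q_i$. For the five indices of the Theorem, $H_i(O_i)=1$.

*These are the equations of [FS].* The field generator used there is $\theta$ for $i=5,6,22$, it is $-\theta$ for $i=24$, and it is $\theta(\theta^3-6\theta+3)/(3(\theta^3-4\theta+3))$ for $i=16$. Inertia at 5 permutes five conjugates of $q_i$ cyclically, so $q_i$ is the only quadratic factor of $h_i$ over $K$, up to scaling. In [FS] the cofactor is scaled so that its value at $O_i$ is a fifth power. It therefore differs from our $H_i$ by a fifth power in $K^*$.

### 6.2. Reduction to units

Each field has two real places. The primes 2, 3 and 5 factor as follows.

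- $5=\mathfrak p\mathfrak P^5$, and $\varpi=\theta/r-1$ is a uniformizer at $\mathfrak P$.
- $2=\mathfrak q^2\mathfrak q'^2$ with $N\mathfrak q=2$ and $N\mathfrak q'=4$, except that $2=\mathfrak q\mathfrak Q^5$ in $K_{22}$.
- $3=\mathfrak r^3$, except that $3=\mathfrak r\mathfrak Q^5$ in $K_6$.

Let $G$ be the group of $\alpha\in K^*$ prime to $\mathfrak P$ such that $(\alpha)=2^a3^b\mathfrak a^5$ for some integers $a,b$ and some fractional ideal $\mathfrak a$. Let $G_0\subset G$ be the subgroup of elements of the form $2^a3^b\beta^5$.

**Lemma 2.** $q_i(u,v)\in G$.

*Proof.* Let $s=\kappa_iq_i(u,v)^2$, divided by 4 if we made a substitution. Its characteristic polynomial is
$$F=T^6+10z^5T^3-12yT+5z^{10}.$$
Away from 2 and 3 we have $(\kappa_i)=\mathfrak p$. We use the Newton polygon of $F$ at each prime $p$.

For $p>5$, the roots have valuations $0$ and $10v_p(z)$, as required.

For $p=5$, we have $5\nmid y$, since otherwise $F$ would be Eisenstein. So five roots are units and one has valuation $1+10v_5(z)$. Hence $q_i(u,v)$ has valuation $0$ at $\mathfrak P$ and $5v_5(z)$ at $\mathfrak p$.

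Let $p\in\{2,3\}$. If $p\mid z$, five roots have valuation $v_p(12)/5$. If $p\nmid z$, then $F$ has an irreducible quadratic factor mod $p$. So $p\mid z$ exactly when $p$ has a factor $\mathfrak Q^5$ in the list above. In that case $v_{\mathfrak Q}(s)=v_p(12)=v_{\mathfrak Q}(\kappa_i)$, so $q_i(u,v)$ is prime to $\mathfrak Q$. If $2=\mathfrak q^2\mathfrak q'^2$, then at 2 the element $s$ is a unit and $\kappa_i$ is a rational multiple of a unit.

In all cases, the $p$-part of $(q_i(u,v))$ is a power of $p\mathfrak Q^{-5}$, of $\mathfrak q\mathfrak q'$ or of $\mathfrak r$. Each of these is a power of $p$ times a fifth power. ∎

**Lemma 3.** *The class number of $K$ is prime to 5. Consequently $\dim_{\mathbb F_5}G/G_0\le3$.*

*Proof.* In the order of the table, the polynomial discriminants are $5^5$ times $2^{12}3^{10}$, $2^63^{10}$, $2^{12}3^{12}$, $2^{10}3^4$ and $2^83^6$. The following elements are integral:

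- $(\theta^3+1)/2$ in $K_5$ and $K_{16}$, $(\theta+1)(\theta^3+1)/2$ in $K_6$, and $\theta^3(\theta+1)/2$ in $K_{22}$;
- $(\theta^2+\theta-1)^2/3$ in $K_5$ and $K_{24}$, and $\theta^3/3$ in $K_{16}$.

So $d_K\mid2^63^65^5$, and $\frac16\log d_K<3.14$.

Suppose $K$ has an unramified cyclic extension $K'$ of degree 5. A prime whose class is a fifth power splits completely in $K'$. This applies to $\mathfrak p$ and $\mathfrak r$. It also applies to both primes above 2: factor $\theta^2+\theta-1$ in $K_5,K_{24}$, $\theta-1$ in $K_{16}$, $\theta^2+\theta+1$ in $K_6$, and $\theta$ in $K_{22}$. These elements have absolute norms $1296,324,4,16,4$, and each lies in just one prime above 2.

Poitou's unconditional inequality [P], for a field of degree $n$ and discriminant $d$ with $r_1$ real places, and for $f(t)=e^{-t^2/16}$, is
$$\frac{\log|d|}n\ge\gamma_E+\log4\pi+\frac{r_1}n-\int_0^\infty(1-f(t))\Big(\frac1{\sinh t}+\frac{r_1/n}{2\cosh^2(t/2)}\Big)dt-\frac4n\int_0^\infty f(t)\,dt+\frac4n\sum_{\mathfrak l,\,m\ge1}\frac{\log N\mathfrak l}{1+N\mathfrak l^m}f(m\log N\mathfrak l).$$
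Here $\gamma_E$ is Euler's constant and $\mathfrak l$ runs over prime ideals.

Apply this to $K'$, which has $n=30$, $r_1=10$ and the same root discriminant as $K$. Using $1-f(t)\le t^2/16$, the terms before the sum total at least
$$\gamma_E+\log4\pi+\tfrac13-\tfrac1{16}\big(\tfrac72\zeta_{\mathbb Q}(3)+\tfrac{\pi^2}9\big)-\tfrac4{15}\sqrt\pi>2.63 .$$
In the sum, a prime of norm 2, 4 or 5 contributes more than $0.40$, $0.24$ or $0.22$ respectively; the terms with $m\le3$ suffice. Each of our three split primes above 2 and 5 gives five such primes. Hence
$$3.14>2.63+\tfrac23(0.40+0.24+0.22)>3.20,$$
a contradiction. So $G=\mathcal O_K^*G_0$, and the unit rank is 3. ∎

### 6.3. Determining the unit

**Proposition.** *The indices $8,9,15$ do not occur. For the other five, $q_i(u,v)\in G_0$.*

*Proof.* We have $\mathcal O_K/\mathfrak P^5=\mathbb F_5[\varpi]/(\varpi^5)$. For $\alpha$ prime to $\mathfrak P$, define the vector $\lambda(\alpha)=l_1l_2l_3l_4\in\mathbb F_5^4$ by
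$$\frac1\alpha\frac{d\alpha}{d\varpi}\equiv l_1+l_2\varpi+l_3\varpi^2+l_4\varpi^3\pmod{\varpi^4}.$$
The map $\lambda$ is a homomorphism that kills $G_0$. Here are three elements of $G$ in each field.

| | $e_1$ | $e_2$ | $e_3$ | $(e_2),\ (e_3)$ |
|---|---|---|---|---|
| $K_5$ | $\theta(\theta-1)^5/5$ | $(\theta^3+4\theta+1)/2$ | $\omega(\omega+2)$ | $\mathfrak r^2,\ \mathfrak q^5$ |
| $K_{24}$ | $\theta(\theta+1)^5/5$ | $\theta^3+\theta+1$ | $\theta^2+1$ | $\mathfrak r^2,\ \mathfrak q^5$ |
| $K_{16}$ | $\theta(\theta-2)^5/5$ | $(\theta^3-4\theta+3)/2$ | $\frac{(\theta-1)(\theta^2-3\theta+3)}{2(\theta+2)}$ | $\mathfrak r,\ \mathfrak r^2$ |
| $K_6$ | $(\theta-2)(\theta-1)^5/5$ | $\frac{\theta^2+\theta+1}{\theta^2-\theta-1}$ | $(\theta+1)^2(\theta^2-2\theta-1)$ | $(1),\ \mathfrak q^5\mathfrak r^2$ |
| $K_{22}$ | $(\theta-2)(\theta+2)^{10}/(25\theta)$ | $\theta-1$ | $\theta+1$ | $\mathfrak q,\ \mathfrak q^3$ |

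Here $\omega=(\theta^4-\theta^3+2\theta^2+\theta+1)/6$ is a root of $T^6-6T^5-30T^4-30T^3-15T^2-24T+4$. To see that $e_1\in G$, note that $\theta,\ \theta,\ \theta,\ \theta-2,\ (\theta-2)/\theta$ generate $\mathfrak p,\ \mathfrak p,\ \mathfrak{pr},\ \mathfrak{pr},\ \mathfrak p^2$ in the five fields respectively.

To compute $\lambda$, substitute $\theta=r(1+\varpi)$. For example, in $K_5$,
$$e_1=-(\theta^5-2\theta^4+4\theta^3-\theta^2+5\theta+1)\equiv2(1+4\varpi+3\varpi^2+2\varpi^3+\varpi^4),$$
so $\lambda(e_1)=4040$. In each field the three vectors are independent.

| | $\lambda(e_1)$ | $\lambda(e_2)$ | $\lambda(e_3)$ | Equation of their span |
|---|---|---|---|---|
| $K_5$ | 4040 | 2231 | 0304 | $l_2+3l_4=0$ |
| $K_{24}$ | 3432 | 4012 | 1023 | $2l_1+3l_2+l_4=0$ |
| $K_{16}$ | 2344 | 2231 | 1401 | $4l_1+2l_3+l_4=0$ |
| $K_6$ | 1021 | 2141 | 1140 | $4l_1+l_2+l_4=0$ |
| $K_{22}$ | 3122 | 4444 | 2134 | $2l_1+2l_2+l_4=0$ |

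By Lemma 3, $\lambda$ maps $G/G_0$ isomorphically onto this span. By Lemma 2, $\lambda(q_i(u,v))$ lies in the span and determines the class of $q_i(u,v)$. This vector depends only on $u/v$ mod 5.

| $i$ | $u/v=0$ | 1 | 2 | 3 | 4 | $\infty$ |
|---|---|---|---|---|---|---|
| 5 | 0000 | 3411 | **1432** | 4043 | **2221** | – |
| 9 | **4221** | **1143** | 2423 | – | 3102 | 0223 |
| 24 | 3001 | 4304 | **1140** | 2112 | – | 0000 |
| 15 | 4234 | **2031** | 1030 | – | 0412 | 3400 |
| 16 | 0000 | 1432 | **3411** | 4043 | – | 2221 |
| 8 | 3102 | 0223 | **1143** | – | **2423** | 4221 |
| 6 | 0000 | 1220 | – | 2333 | 3322 | **4232** |
| 22 | – | 2000 | 1301 | 4113 | 3143 | 0000 |

A dash means that $\mathfrak P$ divides $q_i(u,v)$, which Lemma 2 forbids. The ten bold entries are the nonzero vectors in the span. Each would give $q_i(u,v)\in eG_0$ for a specific product $e$ of $e_1,e_2,e_3$. We exclude these ten classes.

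**Modulo 11: six classes.** If $q_i(u,v)\in eG_0$, then $H_i(u,v)$ is $Ne/e$ times a fifth power. Let $\mathfrak l$ be the prime above 11 defined by $\theta^3+4\theta^2+2\theta+1$ in $K_5$, by $\theta-1$ in $K_{24}$, and by $\theta+1$ in $K_{16}$.

Define a character $\chi$ with values in $\mathbb Z/5$: reduce mod $\mathfrak l$, take the norm to $\mathbb F_{11}$, and take the index to base 2. For $k=1,2,3$, the values $\chi(Ne_k/e_k)$ are $(2,3,4)$ in $K_5$, $(4,4,4)$ in $K_{24}$, and $(0,3,0)$ in $K_{16}$. On the twelve points of $\mathbb P^1(\mathbb F_{11})$, the form $H_i$ never vanishes mod $\mathfrak l$, and we find:

| $i$ | $e$ | $\chi(Ne/e)$ | Values taken by $\chi(H_i)$ |
|---|---|---|---|
| 5 | $e_1^3e_2^2$ and $e_1^3e_3^4$ | 2 | 0, 1, 3, 4 |
| 9 | $e_1^2e_2^3e_3^2$ | 1 | 0, 2, 3, 4 |
| 24 | $e_1^4e_2^3e_3^2$ | 1 | 0, 2, 4 |
| 15 | $e_2^3$ | 2 | 0, 1, 3 |
| 16 | $e_1^3e_2^3e_3$ | 4 | 0, 2, 3 |

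In detail, at $u/v=0,\dots,10,\infty$ the values are $0,0,4,3,1,3,4,1,3,1,4,0$ for $i=5$ and $2,4,0,3,2,3,3,0,0,4,4,2$ for $i=9$. For $i=24,15,16$, the form $H_i$ takes the constant value $1,8,1$ mod $\mathfrak l$, except at the two zeros of $q_i$. There its values are $\{5,7\}$, $\{9,10\}$, $\{4,8\}$ respectively. In no row is the required value taken.

**Modulo 31: $i=9$, $e=e_2^3$.** Let $\alpha_1,\alpha_2,\alpha_3$ be the reductions of $\alpha$ at the primes above 31 given by $\theta=-5$, $\theta=15$ and $\theta^2=11\theta-1$. The three reductions of $q_9$ are
$$-3u^2+6uv+2v^2,\qquad3u^2+8uv+7v^2,\qquad(6u^2-16uv-14v^2)\theta-5u^2+8uv+4v^2 .$$
The first two have no zero on $\mathbb P^1(\mathbb F_{31})$.

Consider the indices, to base 3 and mod 5, of $\alpha_2/\alpha_1$ and $N\alpha_3/\alpha_1^2$. They vanish on rational numbers and on fifth powers. For $e$ they are $(1,1)$. For $q_9(u,v)$, the first equals 1 only at $u/v=1,-1,13,-9$. At all four points the second equals 2.

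**Modulo 19: $i=8$, $e=e_2^4e_3^4$.** Let $\iota^2=-1$, and let $\chi:\mathbb F_{19}(\iota)^*/\mathbb F_{19}^*\to\mathbb Z/5$ be the character with $\chi(2+\iota)=1$. Under $\theta\mapsto3\iota$ and $\theta\mapsto3+8\iota$, the form $q_8$ becomes
$$(11+9\iota)v^2+12\iota uv-(2+9\iota)u^2,\qquad(10-10\iota)v^2+(12+13\iota)uv+(11+6\iota)u^2 .$$
The first has no zero on $\mathbb P^1(\mathbb F_{19})$. The two values of $\chi$ are $(1,1)$ on $e_2$ and $(4,2)$ on $e_3$, hence $(0,2)$ on $e$. For $q_8(u,v)$, the first value is 0 only at $u/v=2$ and $6$. There the second value is 0 and 1 respectively.

**Modulo 25: two classes.** For $\alpha$ prime to 5, let $\rho(\alpha)\in K_{\mathfrak P}^*$ be $\alpha$ divided by its image in $K_{\mathfrak p}=\mathbb Q_5$. We work modulo fourth roots of unity and modulo $1+\mathfrak P^7$. Write $[a,b]$ for $1+5(a+b\varpi)$; these symbols multiply by adding their entries mod 5.

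If $\alpha\in G_0$, then $\rho(\alpha)$ is a fifth power. Since $(1+\mathfrak P^2)^5\subset1+\mathfrak P^7$, it is then a power of $(1+\varpi)^5$. For $n\in\mathbb Z_5$ we compute:

- For $i=6$ and $e=e_2^2$: $(1+\varpi)^5=[3,2]$, but $\rho\big(q_6(1,5n)/e_2^2\big)=[2+2n,\,2+3n]$.
- For $i=8$ and $e=e_2^3$: $(1+\varpi)^5=[1,2]$, but $\rho\big(q_8(2+5n,1)^2/e_2\big)=[4+2n,\,4n]$.

In neither case is the second vector a multiple of the first.

All ten classes are excluded, so only the entries 0000 remain. ∎

## 7. Proof of the Theorem

**Part 1.** Let $(x,y,z)$ be a primitive solution with $xyz\ne0$. By §§2–6, it gives a pair $(u,v)$ and an index $i\in\{5,6,16,22,24\}$ with $q_i(u,v)=m\beta^5$, where $m\in\mathbb Q^*$ and $\beta\in K_i^*$. Hence
$$H_i(u,v)=(mN\beta/\beta)^5 .$$
Dividing $u$ and $v$ by their gcd changes this by a tenth power. So the hypothesis makes $(u,v)$ proportional to $O_i$, and
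$$\frac{y^3}{z^{25}}=-\frac{g_i(O_i)^3}{h_i(O_i)^5}=-8,\quad\frac{7^3}{3^5},\quad\frac89,\quad-\frac{73^3}{2^{15}3^2},\quad-\frac18$$
for $i=5,6,16,22,24$ respectively. The left side is in lowest terms, and only the first value has a 25th power as its denominator. Thus $(y,z)=\pm(-2,1)$, and $x^2\ge0$ gives $(x,y,z)=(\pm3,-2,1)$.

**Part 2.** The norm of $\operatorname{disc}q_i=-60/\kappa_i$ is 5 times a square. So $L_i=K_i(\sqrt{\operatorname{disc}q_i})$ has degree 12. Over $L_i$ we have $q_i=\ell_1\ell_2$ and
$$H_i=a\ell_1^{10}+b\ell_1^5\ell_2^5+c\ell_2^{10}.$$
Here $a(b^2-4ac)\ne0$, because $h_i$ is squarefree. The form $\ell_2$ has no nontrivial rational zero. A solution of $H_i(u,v)=w^5$ therefore gives the point
$$X=4aw/\ell_2^2,\qquad Y=16a^2\big(2a(\ell_1/\ell_2)^5+b\big)$$
on the genus 2 curve $Y^2=X^5+(4a)^4(b^2-4ac)$. Each $L_i$-rational point of this curve determines at most five ratios $u:v$, and these can be tested one by one. ∎
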